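\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{\mathcal{M}}
\newenvironment{result}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}

\begin{document}

\title{Layered Elastic Stars in General Relativity:\\ Phase boundaries and the mass-radius curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the unstable radial modes of relativistic stars made of fluid and prestressed elastic layers, allowing arbitrary jumps in the energy density and the tangential pressure. Fast phase transitions are extended to anisotropic matter, where they require continuity of $(\rho+p_r)/n$. Slow and fast transitions give Sturm-Liouville spectra which interlace. If a sequence of equilibria changes the matter only in ways that are open to an oscillation, the number of unstable modes equals the number of sign changes of $\partial m(r)/\partial p_c$ and follows the turning of the mass-radius curve. Continuity of the energy density and the tangential pressure, previously put forward as a sufficient condition for this rule, is neither necessary nor sufficient. For a polytrope of adiabatic index $\Gamma$ with a thin crust that is unsheared at its base, the maximum mass star is strictly stable if $(6\Gamma-7)(R-2M)>M$. We also find models with solid cores that become unstable before the mass maximum.
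\end{abstract}
\centerline{PACS: 04.40.Dg, 97.10.Sj, 97.60.Jd}

\section{Introduction}

Karlovini, Samuelsson and Zarroug \cite{KSZ}, hereafter KSZ, reduced the radial perturbations of static spherically symmetric elastic stars to an equation of Sturm-Liouville type. They concluded that stability can be read off from the mass-radius curve whenever the energy density and the tangential pressure are continuous, and applied this to the crust models of Karlovini and Samuelsson \cite{KS}, hereafter KS. They left open what happens at first order phase transitions, and how a fast transition should be defined in anisotropic matter.

In this paper we treat stars with any finite number of fluid and elastic layers. We prove an exact mode count which needs no continuity assumption. What it does need is that neighbouring members of the sequence are made of the same material. The crust and core models of KS lack this property, and we show that the mass-radius rule fails for both. For the crust models this corrects the conclusion of KSZ.

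The relativistic theory of radial stability is due to Chandrasekhar \cite{Ch}, and the static method to Wheeler and co-workers \cite{HTWW}. The method was proved for gaseous stars by Had\v zi\'c and Lin \cite{HL}, and recently for liquid stars by Hao and Xu \cite{HX}. Lam \cite{Lam} expresses the Newtonian liquid count through the winding of the tangent, as we shall do. For fluids, slow and fast transitions were studied in \cite{HZS,PFL}, and the birth of a new phase in \cite{Sei,Lin}. Gourgoulhon, Haensel and Gondek \cite{GHG} observed that the rule fails when the composition is frozen in an oscillation but varies along the sequence, and the failure found here is an elastic counterpart of theirs. Elastic stars of a single phase have been surveyed, with numerical stability results, by Alho \emph{et al.}\ \cite{ANPR}. Pereira \emph{et al.}\ \cite{Per} found numerically that solid layers extend the stable range of hybrid stars whose background is unstrained. Prestressed hybrid stars were constructed by Dong, Lau and Yagi \cite{DLY}. We know of no earlier mode count for prestressed stars with first order transitions.

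The plan is as follows. In section \ref{sec:pert} we write the field equations with the particle number as independent variable. In section \ref{sec:bc} we derive the junction conditions and the Sturm-Liouville properties. Section \ref{sec:mr} contains the mode count, followed by the analysis of solid cores and crusts. Three technical arguments are collected in an appendix.

We use the notation of KSZ with $G=c=1$, except that $p$ stands for the radial pressure and a prime denotes differentiation with respect to the central pressure $p_c$ along a sequence. The operators $\Delta$ and $\delta$ give variations at fixed enclosed particle number $N$ and at fixed Schwarzschild radius $r$. The metric functions are $g_{tt}=-e^{2\nu}$ and $e^{-2\lambda}=1-2m/r>0$.

\section{Radial perturbations of layered stars}\label{sec:pert}

In each layer the energy density is a smooth function $\rho(n,n_t)$ of the particle density and the tangential linear particle density, with
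\begin{equation}
p=n\frac{\partial\rho}{\partial n}-\rho,\qquad 6q=2(p_t-p)=n_t\frac{\partial\rho}{\partial n_t}.
\end{equation}
We assume $\rho+p>0$ and $\beta_r=n\,\partial p/\partial n>0$. We have $n_t=\tilde r/r$, where the curvature radius $\tilde r$ of the material metric is a fixed function of $N$. A flat material metric corresponds to
\begin{equation}\label{flat}
\tfrac{4\pi}{3}\tilde r^{\,3}=N-c,
\end{equation}
where the constant $c$ vanishes if the layer contains the centre.

The matter is conveniently described by the radial enthalpy per particle, regarded as a function of $p$ and $\tau=\ln n_t$:
\begin{equation}
h=\frac{\rho+p}{n},\qquad dh=\frac{dp+6q\,d\tau}{n}.
\end{equation}
With $V=4\pi r^3/3$ this becomes a function $h(p,V,N)$, which encodes both the equation of state and the material metric. We take it to be defined slightly beyond the layer. For a fluid it depends on $p$ alone.

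The innermost layer is taken to be a fluid or a quasi-Hookean solid \cite{KS} with flat material metric,
\begin{equation}\label{qH}
\rho=\check\rho(n)+\check\mu(n)s^2,\qquad s^2=\tfrac16(z^{-1}-z)^2,\qquad z=n/n_t^3,
\end{equation}
with positive bulk modulus and $\check\mu\ge0$. The static equations for $(r^2,m/r^3,p,\tau)$ then form a smooth autonomous system in $\ln r$. It has a curve of fixed points, labelled by $p_c$, with eigenvalues $2,0,-3,-3$. The regular solutions are their unstable manifolds, and so are smooth in $(r^2,p_c)$ and in any parameter of the equation of state.

At the surface $r=R$, where $p=0$, we allow two behaviours. A \emph{dense} surface has $n>0$ and $dp/dr<0$. Near a \emph{gaseous} surface the matter is a fluid polytrope,
\begin{equation}\label{poly}
\check\rho=n+\frac{\check p}{\Gamma-1},\qquad \check p\propto n^\Gamma,\qquad 1<\Gamma\le2,
\end{equation}
where the particles have unit rest mass.

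Let a dot denote the derivative along the four-velocity and put $\chi=(e^{-2\lambda}+\dot r^2)^{1/2}$. The exact equations in section 2 of KSZ give $\dot m=-p\dot V$ and
\begin{equation}
\frac{dV}{dN}=\frac\chi n,\qquad \frac{dm}{dN}=\frac{\chi\rho}{n},\qquad
4\pi r^2\frac{dp}{dN}=-\frac h\chi\Big(\ddot r+\frac m{r^2}+4\pi rp\Big)+\frac{6q\chi}{nr}.
\end{equation}
To first order about a static star $\chi=e^{-\lambda}$. In terms of $H(V,m,p,N)=e^{-\lambda}h$, with partial derivatives written as subscripts, we then have
\begin{equation}\label{flow}
\frac{d}{dN}(V,m,p)=X_H-\Big(0,0,\frac{e^\lambda h\,\ddot r}{4\pi r^2}\Big),\qquad
X_H=(H_p,\;H-pH_p,\;pH_m-H_V).
\end{equation}
Thus the static equations are the contact Hamiltonian flow of $H$ for the one-form $\alpha=dm+p\,dV$. We need only two consequences, both immediate from \eqref{flow}. The first is $\alpha(X_H)=H$. The second is that a solution $y=(\Delta V,\Delta m,\Delta p)$ of the linearised static equations satisfies
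\begin{equation}\label{alpha}
\frac{d}{dN}\,\alpha(y)=H_m\,\alpha(y),\qquad H_m=-\frac{he^\lambda}{r}=-\frac{d(\nu+\lambda)}{dN}.
\end{equation}

An oscillation with time dependence $e^{i\omega t}$ has $\alpha(y)=0$. With $\xi=\Delta r$, the variables
\begin{equation}
\zeta=r^2e^{-\nu}\xi=\frac{e^{-\nu}\Delta V}{4\pi},\qquad \eta=-e^{2\nu+\lambda}\Delta p
\end{equation}
turn the linearisation of \eqref{flow} into the system of KSZ,
\begin{equation}\label{SL}
\frac{d\zeta}{dr}=Y\zeta+\frac\eta P,\qquad \frac{d\eta}{dr}=-(Q+\omega^2W)\zeta-Y\eta .
\end{equation}
Here $P=\beta_re^{3\nu+\lambda}/r^2$ and $W=(\rho+p)e^{\nu+3\lambda}/r^2$. The functions $Y$ and $Q$ are smooth in each layer away from the centre, and in a fluid $Y=0$ and $Q=O(W)$ up to the surface. At $\omega=0$, eq.\ \eqref{SL} is exactly the linearised static system restricted to $\alpha(y)=0$.

\section{Boundary conditions}\label{sec:bc}

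We require $\zeta=O(r^3)$ at the centre and $\eta\to0$ at the surface. Consider now a phase boundary at $N=N_1$. Label its inner and outer sides by $-$ and $+$, and write $[f]=f_--f_+$. Suppose that a perturbation moves it to $N_1+\delta N$. Continuity of $r$, $m$ and $p$ gives
\begin{equation}\label{jump}
y_+-y_-=\delta N\,(X_{H_-}-X_{H_+})=\delta N\,X_G,\qquad G=e^{-\lambda}[h].
\end{equation}
A \emph{slow} transition has $\delta N=0$, so that $\zeta$ and $\eta$ are continuous.

If particles do cross the boundary, the conservation laws leave no freedom. Let $v$ be the velocity of the boundary relative to the matter and $\gamma=(1-v^2)^{-1/2}$. As at a shock front \cite{Taub}, the particle flux $n\gamma v$ and the energy flux $(\rho+p)\gamma^2v$ are continuous. Hence $[h\gamma]=0$ whenever $v\ne0$. Since $\gamma-1$ is of second order,
\begin{equation}\label{gibbs}
\Big[\frac{\rho+p}{n}\Big]=0
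\end{equation}
must hold on the background and to first order in the perturbation. This is the relativistic form of the equilibrium condition of Gibbs and Eshelby for a stressed solid \cite{Gibbs,Esh}. We call a transition \emph{fast} if its position is fixed by \eqref{gibbs}. A growing solid is understood to continue its given material metric.

Let $b=dG/dN$ be the derivative along the inner background solution. If the phase present there is the one of lower enthalpy, then $b\ge0$. We assume the nondegenerate case $b>0$ at every fast boundary. As $G_m=0$ where $G=0$, eqs.\ \eqref{jump} and \eqref{gibbs} become
\begin{gather}
\Delta V_+=\Delta V_-+G_p\,\delta N,\qquad \Delta p_+=\Delta p_--G_V\,\delta N,\label{shear}\\
\delta N=-\frac{\Delta G}{b},\qquad \Delta G=G_p\Delta p_-+G_V\Delta V_-,\label{dN}
\end{gather}
where $G_p=e^{-\lambda}[1/n]$ and $G_V=-e^{-\lambda}[6q/n]/(4\pi r^3)$. For two fluids these reduce to the known continuity of $\Delta p$ and $\xi-\Delta p/(dp/dr)$. In a prestressed solid $\Delta p$ generally jumps as well.

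\begin{result}{A}
Let each boundary be slow or fast. The eigenvalues are real and simple, they form a sequence $\omega_0^2<\omega_1^2<\dots$ tending to infinity, and the $j$th eigenfunction $\zeta_j$ changes sign $j$ times. Suppose that $f\ge1$ boundaries are fast, and let $\bar\omega_j^2$ be the eigenvalues obtained by making all of them slow. Then
\begin{equation}\label{inter}
\omega_j^2\le\bar\omega_j^2<\omega_{j+f}^2 ,
\end{equation}
and the first inequality is strict if the mode $\zeta_j$ has $\delta N\neq0$ at some boundary.
\end{result}

The map \eqref{shear} is real, independent of $\omega$ and of unit determinant. The Wronskian of two solutions is therefore continuous, and the usual Green identity shows that the eigenvalues are real. For real $\omega^2$ we normalise the regular solution by $\Delta p>0$ at the centre and write $(\zeta,\eta)=-\mathcal A(\sin\varphi,\cos\varphi)$ with $\mathcal A>0$ and $\varphi\to0$ as $r\to0$. Within a layer
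\begin{equation}\label{phase}
\frac{d\varphi}{dr}=\frac{\cos^2\varphi}{P}+Y\sin2\varphi+(Q+\omega^2W)\sin^2\varphi .
\end{equation}
We quote from the appendix of KSZ that, at each radius $r>0$ of the innermost layer, $\varphi$ is continuous and strictly increasing in $\omega^2$, with limits $0$ and $\infty$ as $\omega^2\to-\infty$ and $+\infty$.

At a fast boundary, replace $\delta N$ in \eqref{shear} by $t\,\delta N$ with $0\le t\le1$. The point $(\Delta V,\Delta p)$ then moves along a straight line, and
\begin{equation}
\Delta V\frac{d\Delta p}{dt}-\Delta p\frac{d\Delta V}{dt}=\frac{(\Delta G)^2}{b}\ge0 .
\end{equation}
Following the phase along this line we obtain
\begin{equation}\label{incr}
0\le\varphi_+-\varphi_-<\pi,
\end{equation}
with equality only if $\delta N=0$. Moreover $\varphi_+$ is a continuous increasing function of $\varphi_-$ which commutes with shifts by $\pi$.

It follows that $\varphi$ passes multiples of $\pi$ only upwards, and that each passage is one sign change of $\zeta$. Monotonicity in $\omega^2$ and the limit $\infty$ carry over from each layer to the next. So does the limit $0$. Indeed, as $\omega^2\to-\infty$ the entering phase has a limit in $[0,\pi)$ by \eqref{incr}, while the right hand side of \eqref{phase} tends to $-\infty$ uniformly on compact subsets of $0<\varphi<\pi$.

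For a dense surface put $\Theta=\varphi(R)-\pi/2$. The corresponding definition for a gaseous surface is given in the appendix. In both cases $\Theta$ is continuous and strictly increasing in $\omega^2$, exceeds $-\pi$, is negative for large negative $\omega^2$, and is unbounded above. The eigenvalues are the solutions of $\Theta=j\pi$, which proves the first part of (A). Solutions of \eqref{phase} cannot cross, so \eqref{incr} gives $\bar\Theta\le\Theta<\bar\Theta+f\pi$, with the first inequality strict if some $\delta N\ne0$. This proves the second part.

\section{Stability and the mass-radius curve}\label{sec:mr}

We call a sequence of static stars, parametrised by $p_c$, \emph{adapted} if
\begin{itemize}
\item the function $h(p,V,N)$ of each layer is independent of $p_c$,
\item each slow boundary stays at a fixed value of $N$, and
\item each fast boundary satisfies \eqref{gibbs}.
\end{itemize}
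By the implicit function theorem, every star of the class considered lies on a locally unique adapted sequence. Let $I$ be the number of negative eigenvalues, and $\delta m(r)=\partial m(r)/\partial p_c$, which equals $M'$ outside the star.

\begin{result}{B}
Along an adapted sequence, $I$ equals the number of sign changes of $\delta m$ on $0<r<\infty$, and zero is an eigenvalue if and only if $M'=0$. The tangent $(R',M')$ never vanishes, and it has a continuous polar angle $\theta$ for which
\begin{equation}\label{count}
I=\lceil\theta/\pi\rceil-1 .
\end{equation}
\end{result}

Thus one mode is destabilised at a mass extremum where the curve turns counterclockwise, and one is stabilised where it turns clockwise. No restriction is placed on the jumps of $\rho$ and $p_t$, and the extrema may be degenerate. If the $f$ fast boundaries are made slow, \eqref{inter} shows that the number of unstable modes lies between $I-f$ and $I$. Where the fast fundamental mode is neutral and moves some boundary through the matter, the slow star is strictly stable.

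To prove (B), let $y$ be the derivative of $(V,m,p)$ with respect to $p_c$ at fixed $N$. It solves the linearised static equations in each layer and is continuous at slow boundaries. At a fast boundary, differentiation of the matching conditions and of $G=0$ gives \eqref{jump} and \eqref{dN} with $\delta N=N_1'$. At the centre $\xi=O(r)$, $\Delta p\to1$ and $\alpha(y)\to0$. By \eqref{alpha}, $e^{\nu+\lambda}\alpha(y)$ is constant in each layer, and the jump of $\alpha(y)$ at a boundary is $G\,\delta N=0$. Hence $\alpha(y)=0$ everywhere, and $y$ is the regular solution of \eqref{SL} with $\omega=0$. In particular
\begin{equation}\label{dm}
\delta m=\Delta m-\rho\,\Delta V=-(\rho+p)\Delta V
\end{equation}
has the sign of $\sin\varphi$ inside the star.

Let the surface be dense and let $N_s$ be the total particle number. Differentiating $p=0$ at $N=N_s$ gives
\begin{equation}\label{surf}
N_s'=\frac{\Delta p}{|dp/dN|},\qquad M'=HN_s',\qquad R'=\xi+\frac{dr}{dN}N_s' .
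\end{equation}
With $\Theta$ evaluated at $\omega=0$, we conclude that
\begin{equation}\label{signs}
\operatorname{sgn}M'=-\operatorname{sgn}\sin\Theta,\qquad
\operatorname{sgn}R'=-\operatorname{sgn}\cos\Theta\quad\text{if }M'=0 .
\end{equation}
So $M'=0$ exactly when zero is an eigenvalue. Also, $(R',M')$ is nonzero and never antiparallel to the unit vector with polar angle $\Theta+\pi$, which is continuous in $p_c$. It therefore has a continuous polar angle with $|\theta-\Theta-\pi|<\pi$. By \eqref{signs} the two angles either lie between the same consecutive multiples of $\pi$ or equal the same multiple. Since $I=\lceil\Theta/\pi\rceil$, eq.\ \eqref{count} follows.

It remains to count sign changes. If $\Theta=I\pi$, there are $I$ inside the star and $\delta m=0$ outside. Otherwise $|\varphi(R)-I\pi|<\pi/2$ and $M'$ has the sign $(-1)^I$. Then there are $I$ sign changes inside and none at the surface if $\varphi(R)>I\pi$, and $I-1$ inside and one at the surface if not. For a gaseous surface, \eqref{signs} and this count are proved in the appendix.

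Sequences of a single phase with a fixed material metric are adapted, so (B) confirms the argument of KSZ for them. For other sequences that argument has a gap. A neutral mode deforms a star into a static neighbour of the same mass, but this neighbour need not lie on the curve that has been plotted. We now determine the resulting error.

\subsection{Solid cores}

Consider a solid core inside a fluid envelope. If the boundary is placed according to \eqref{gibbs} and is fast, the sequence is adapted. The count then also extends through the birth of the core. Suppose that the unsheared enthalpies of the two phases cross at $p=p_*$, with $\rho_->\rho_+$ there, and that $p$ has a nondegenerate maximum at the centre of the solid. Suppose also that $M'\ne0$ on the fluid branch at $p_c=p_*$, and put
\begin{equation}\label{seidov}
\Sigma=\tfrac{2\pi}{3}(3\rho_++3p_*-2\rho_-).
\end{equation}
We show in the appendix that if $\Sigma>0$, both $I$ and the direction of the tangent are continuous at $p_*$. If $\Sigma<0$, the tangent is reversed and $I$ increases by one. Hence the threshold of Seidov and Lindblom \cite{Sei,Lin} does not depend on the rigidity of the core, and \eqref{count} persists if a reversal is counted as a counterclockwise half turn.

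In \cite{KS,DLY} the boundary is instead placed at a fixed radial pressure $p_1$. Then $h$ generally jumps, so the transition must be slow, while $N_1$ varies along the sequence. The following holds for any smooth rule $N_1(p_c)$. Put $L=\ln(h_-/h_+)$, so that its variation in the core at fixed $N=N_1$ is
\begin{equation}
\Delta L=\Big[\frac1{\rho+p}\Big]\Delta p_--\frac{6q_-\,\xi_-}{r(\rho_-+p)} .
\end{equation}

\begin{result}{C}
Suppose that $M'=0$, and that $\delta m>0$ for $0<r<R$, including both one-sided limits at the boundary. Then the slow fundamental mode has
\begin{equation}\label{coresign}
\operatorname{sgn}\omega_0^2=-\operatorname{sgn}(N_1'\,\Delta L).
\end{equation}
\end{result}

In the core, $y$ is a regular static solution with $\alpha(y)=0$, as before. The total derivative of $(V,m,p)$ at the boundary is $y+N_1'X_{H_-}$. The envelope equations do not involve $N$, so we may shift the particle labels there by a $p_c$-dependent constant. This adds a multiple of $X_{H_+}$ to the variation and leaves $\delta m$ unchanged. We choose the multiple that gives a solution $\tilde y$ with $\alpha(\tilde y)=0$. At the boundary
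\begin{equation}
\tilde y-y=N_1'H_-\Big(\frac{X_{H_-}}{H_-}-\frac{X_{H_+}}{H_+}\Big),
\end{equation}
whose $V$ and $p$ components are $N_1'H_-L_p$ and $-N_1'H_-L_V$. Therefore
\begin{equation}\label{wr}
\Delta\tilde V\,\Delta p-\Delta V\,\Delta\tilde p=N_1'H_-\,\Delta L .
\end{equation}
Since $M'=0$, the surface analysis leading to \eqref{signs} shows that $\tilde y$ satisfies the surface condition. By \eqref{dm}, both $\Delta V$ and $\Delta\tilde V$ are negative. Rescale the two pieces to a continuous positive function $\zeta_*$. The Green identity with the positive fundamental mode $\zeta_0$, together with \eqref{wr}, gives
\begin{equation}
\omega_0^2\int_0^RW\zeta_0\zeta_*\,dr=\zeta_0\zeta_*\Big[\frac{\eta_*}{\zeta_*}\Big]
=-4\pi e^{3\nu}h_-\,\zeta_0\zeta_*\,\frac{N_1'\,\Delta L}{\Delta V\,\Delta\tilde V},
\end{equation}
where the right hand side is evaluated at the boundary. This proves (C).

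We apply this to the family of KS. There both phases have the unsheared equation of state \eqref{poly}, and the solid has $\check\mu=k\check p$. Let $p_0$ be a strict local maximum of the mass of the purely fluid stars at which the fundamental mode is neutral. This is the situation at the usual maximum mass of a polytrope with $\Gamma>4/3$ \cite{Too}. By (A) and (B), $\delta m>0$ inside that star.

Fix $p_1<p_0$. As $k\to0$ the sequence converges in $C^1$ to the fluid one, so it has a local mass maximum tending to $p_0$. At this maximum $\delta m>0$ still holds, as explained in the appendix. Furthermore $L=k\,ps^2/(\rho+p)+O(k^2)$, where the coefficient is evaluated on the fluid solution. Near the centre of that solution, \eqref{flat} and the static equations give
\begin{equation}
z=1-z_2r^2+O(r^4),\qquad z_2=\frac{4\pi}{15}\Big(3\rho+\frac{(\rho+p)(\rho+3p)}{\Gamma p}\Big)_{r=0}.
\end{equation}
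Using $r^3\simeq3N/(4\pi n)$ we find that $ps^2/(\rho+p)$ is a positive constant times $N^{4/3}(\Phi(p_c)+O(N^{2/3}))$, where the error term is smooth in $p_c$ and
\begin{equation}
\Phi=\frac{p\,z_2^2\,n^{-4/3}}{\rho+p}\;\propto\; n^{5/3-\Gamma}\,h\Big(\frac\rho n+3u+3\Gamma\,\frac uh\,\frac\rho n\Big)^2,\qquad u=\frac pn ,
\end{equation}
is evaluated at the centre. The quantities $u$, $h$, $\rho/n$ and $u/h$ all increase with $p_c$. Hence $\Phi'>0$ for $\Gamma\le5/3$. A small core also has $N_1'=\Delta p/|dp/dN|>0$.

By (C) we conclude that \emph{if $\Gamma\le5/3$, $p_1$ is close enough to $p_0$, and $k>0$ is then taken small enough, the maximum mass star is unstable}. By continuity, so are its neighbours of lower central pressure.

\subsection{Solid crusts}

The crust models of KS have a fluid core, which ends at $p=p_1$ with density $n_1$, radius $r_1$, mass $m_1$ and particle number $N_1$. The crust has a flat material metric and is unsheared at its base, where $n$, $\rho$ and $p_t$ are continuous. Thus $X_G=0$, and $\zeta$ and $\eta$ are continuous whatever the value of $\delta N$. However, the condition $z=1$ at the base sets the constant in \eqref{flat} to
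\begin{equation}
c=N_1-n_1V_1,
\end{equation}
which depends on $p_c$. Different stars of the sequence therefore have different crusts. Let $D$ be the value of $dM/dp_c$ along the adapted sequence through a given star. By (B) it is $D$, not $M'$, that vanishes at a neutral mode.

With $\tau$ included as an unknown, obeying $3V\,d\tau/dN=e^{-3\tau}-dV/dN$, the crust equations are autonomous. Let $\cM(V,m,p,\tau)$ be the total mass obtained by integrating them to a dense surface from given base data. These data vary by $(y,-\xi/r)$ along the adapted sequence, and by $(y+N_1'X_H,0)$ along the sequence of KS. Since $\cM$ is constant along $(X_H,d\tau/dN)$, subtraction gives the exact identity
\begin{equation}\label{defect}
D=M'+\cM_\tau\Big(\frac{N_1'}{3n_1V_1}-\frac{r_1'}{r_1}\Big)=M'+\frac{\cM_\tau\,c'}{3n_1V_1}.
\end{equation}
A mass extremum therefore has a neutral mode if and only if $\cM_\tau c'=0$.

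Let the crust now obey \eqref{qH} and \eqref{poly} with $\check\mu=k\check p$, where $0<k\le3/(\Gamma-1)$ is fixed and need not be small. The core may be any fluid that joins it continuously. We consider thin crusts, $p_1\to0$, for which $\epsilon=p_1/n_1\to0$. All estimates are uniform while $(r_1,m_1)$ stays in a compact subset of $0<2m<r$. In the appendix we show that the surface is dense and that
\begin{equation}\label{Mtau}
\cM_\tau=4\pi R^3p_1\epsilon\,\Big\{\ell\big((6\Gamma-7)\ell-1\big)J+O(\epsilon)\Big\},\qquad \ell=\frac{R-2M}{M},
\end{equation}
where $J>0$ depends only on $k$ and $\Gamma$. We also show that
\begin{equation}\label{Dthin}
D=M'\big(1+O(\epsilon^2)\big)-\cM_\tau\frac{R'}{R}\big(1+O(\epsilon)\big),
\end{equation}
and that where $M'=0$, the static solution has $\xi=r_1'(1+O(\epsilon))$ throughout the crust, with $R'=r_1'(1+O(\epsilon))$. These estimates give the following.

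\begin{result}{D}
Let $E=(6\Gamma-7)(R-2M)-M$ be bounded away from zero, and let the crust be sufficiently thin. Then no star with $M'=0$ has a neutral mode. If $\delta m$ changes sign $j$ times in the core of such a star, then $I=j$ when $E>0$ and $I=j+1$ when $E<0$. Neutral modes occur instead where $R\,dM/dR=\cM_\tau(1+O(\epsilon))$.
\end{result}

Indeed, $r_1'\ne0$ where $M'=0$, since $\xi$ cannot vanish throughout the crust. Along the adapted sequence, $\delta m$ has the sign of $-r_1'$ in the crust by \eqref{dm}. Outside the star it equals $D$, which has the sign of $-Er_1'$ by \eqref{Mtau} and \eqref{Dthin}. The count now follows from (B), and the last assertion from \eqref{Dthin}.

Finally, let the core be the same polytrope as the crust, as in KS, and let $p_0$ be the fluid maximum introduced above. As $p_1\to0$, the functions $r_1$ and $m_1$ converge in $C^1$ to the radius and mass of the fluid star. Since $M=m_1+O(p_1)$, the crust sequence has a local mass maximum tending to $p_0$. The appendix shows that $j=0$ there. Hence, \emph{for all sufficiently thin crusts, the maximum mass star has $\omega_0^2>0$, provided that $\Gamma>7/6$ and that the fluid star at $p_0$ satisfies}
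\begin{equation}\label{bound}
\frac MR<\frac{6\Gamma-7}{12\Gamma-13}.
\end{equation}
For $11/6\le\Gamma\le2$ this condition is automatic, by Buchdahl's bound $M/R<4/9$ for fluid spheres of nonincreasing density \cite{Buch}. For $\Gamma=5/3$ it reads $M/R<3/7$. These stars have continuous $\rho$ and $p_t$, so they are counterexamples to the criterion of KSZ.

\section{Conclusions/discussion}

The number of unstable radial modes of a layered elastic star can be found from static solutions alone, for slow and fast transitions of any strength. The ordinary mass-radius curve does this when the material metrics are kept fixed and the boundaries either satisfy \eqref{gibbs} or stay with the same particles. Otherwise the curve can err in either direction. We have found stable stars at and beyond the mass maximum when there is a crust, and unstable stars before it when there is a solid core.

The displacement for a thin crust is small. By \eqref{Mtau}, the neutral star has a logarithmic slope $d\ln M/d\ln R$ of the order of the fractional mass of the crust times its fractional thickness. Such a shift could easily escape a numerical search like that of KSZ. We have not determined whether their particular parameter values lie in the asymptotic ranges treated here. For thick crusts and large cores, \eqref{defect} and \eqref{coresign} remain exact, but we have not established the signs in general.

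We have not treated the birth of a new phase inside a solid, where the surrounding matter acquires a finite strain. All our results concern linear radial stability. A stressed solid in fast contact with a fluid may also be unstable to corrugation of the boundary \cite{AT}, and that question requires non-radial perturbations.

\appendix
\section*{Appendix}

\subsection*{Gaseous surfaces}

In a fluid put $w=\ln h$, so that $dw/dr=-(m+4\pi r^3p)/(r(r-2m))$. The linearised static equations at fixed $r$ are
\begin{equation}\label{euler}
\frac{d\,\delta m}{dr}=4\pi r^2\frac{d\rho}{dw}\,\delta w,\qquad
\frac{d\,\delta w}{dr}=-\frac{1+8\pi r^2p}{(r-2m)^2}\,\delta m-\frac{4\pi r^2(\rho+p)}{r-2m}\,\delta w .
\end{equation}
For \eqref{poly}, $\rho$ and $p$ are $C^1$ functions of $w$ down to $w=0$, and $w$ has a simple zero at $R$. Thus $M$ and $R$ are $C^1$ functions of the data at an interior radius, with $\delta m(R)=M'$ and $\delta w(R)=R'\,|dw/dr|$.

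With $d=R-r$ and $\kappa=1/(\Gamma-1)$, the coefficients $P$ and $W$ are comparable to $d^{\kappa+1}$ and $d^\kappa$. Hence $P^{-1}\int_r^R(|Q|+W)\,dr$ is bounded, and the Volterra system
\begin{equation}
\hat\eta=\int_r^R(Q+\omega^2W)\hat\zeta\,dr,\qquad \hat\zeta=1-\int_r^R\frac{\hat\eta}{P}\,dr
\end{equation}
has a unique bounded solution. Any other solution of \eqref{SL} obeys
\begin{equation}\label{ratio}
\frac{d}{dr}\frac{\zeta}{\hat\zeta}=\frac{\hat\zeta\eta-\zeta\hat\eta}{P\hat\zeta^2}
\end{equation}
near $R$, with constant numerator. If it is independent of $\hat\zeta$, it grows like $d^{-\kappa}$ and its $\eta$ has a nonzero limit. So the surface condition selects $\hat\zeta$.

Let $\hat\varphi$ be the phase of this solution, with $\hat\varphi(R)=\pi/2$, and define $\Theta=\varphi-\hat\varphi$ at a fixed radius $r_0$ near the surface. By the Green identity, $\hat\varphi(r_0)$ decreases with $\omega^2$. For large negative $\omega^2$ we have $Q+\omega^2W<0$ on $[r_0,R)$, so that $\hat\zeta>0>\hat\eta$ and $\pi/2<\hat\varphi<\pi$. This gives the properties of $\Theta$ used in section \ref{sec:bc}. At $\omega=0$, $\Theta$ is continuous in $p_c$, since $\hat\zeta$ corresponds to the solution of \eqref{euler} with $\delta m(R)=0$.

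Now take $\omega=0$. The numerator in \eqref{ratio} has the sign of $\sin\Theta$. If it is nonzero, \eqref{dm} shows that $M'$ is nonzero and of the opposite sign. If it vanishes, then $\xi$ is bounded and $M'=0$, and \eqref{dm} and \eqref{euler} give $\xi(R)=R'$. This proves \eqref{signs}.

If $\Theta=I\pi$, the mode has $I$ sign changes by (A). Otherwise $\varphi-\hat\varphi$ remains between $(I-1)\pi$ and $I\pi$, while $\sin\varphi$ has the sign $(-1)^I$ near $R$. Hence $I\pi<\varphi<(I+1)\pi$ there, and again there are $I$ sign changes. None occurs at $R$, where $\delta m$ is continuous.

We also used that positivity of $\delta m$ survives small changes of the fluid star at $p_0$. Away from the surface this follows by continuity, applied to $\delta m/r^3$ near the centre. The fluid star has $\delta m(R)=0$ and $\delta m>0$ inside, so \eqref{euler} forces $\delta w(R)<0$ and $R'<0$. For nearby models, $\delta m$ is therefore strictly decreasing in the fluid above some fixed radius. It is then positive there if it is nonnegative at the outer end of the fluid. In the core models it equals $M'=0$ at that end. In the crust models it has the sign of $-r_1'$, which is positive because $r_1'$ tends to the fluid value of $R'$.

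\subsection*{Birth of a solid core}

Near the centre of the solid $z-1=O(r^2)$, so $h_-$ differs from its unsheared value by $O(r^4)$. By \eqref{gibbs} and the implicit function theorem, the core radius $a$ is such that $a^2$ is a smooth function of $p_c$ with positive derivative. Moreover
\begin{equation}
p(a)=p_*+O(a^4),\qquad m(a)=\tfrac{4\pi}3\rho_-a^3\big(1+O(a^2)\big),
\end{equation}
with remainders smooth in $a^2$, and $b>0$ for small $a>0$. We use $a^2$ as the parameter. In the core $\delta m>0$, and just outside it
\begin{equation}
\delta m=2\pi(\rho_--\rho_+)a+O(a^3),\qquad \delta w=\tfrac{2\pi}3(\rho_-+3p_*)+O(a^2).
\end{equation}
Integrate \eqref{euler} over $a\le r\le r_0$, where $m/r=O(r^2)$. With $S=\sup|\delta w|$ this gives
\begin{equation}\label{small}
\delta m=\delta m(a)+O(Sr^3),\qquad \delta w=\Sigma+2\pi(\rho_--\rho_+)\frac ar+O\big((1+S)r^2\big).
\end{equation}
For a small fixed $r_0$, it follows that $S$ is bounded uniformly in $a$.

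As $a\to0$, every limit of $(\delta m,\delta w)$ solves \eqref{euler} on the fluid star with $\delta m=O(r^3)$ and $\delta w(0)=\Sigma$. It is thus $\Sigma(\rho_++p_*)$ times the derivative of the fluid branch with respect to $p_c$. This proves the statement about the tangent. Since $M'\ne0$, it also shows that the number of sign changes beyond $r_0$ is unchanged for small $a$.

If $\Sigma>0$, then $\delta w>0$ and $\delta m>0$ on $[a,r_0]$. If $\Sigma<0$, then $\delta m(a)>0>\delta m(r_0)$. By \eqref{small}, any zero of $\delta m$ has $a=O(r^3)$, so that $\delta w<0$ there and $\delta m$ is decreasing. Hence there is exactly one zero, and (B) gives the change of $I$.

\subsection*{Thin crusts}

Shift $\tau$ by a constant so that it vanishes at the unsheared base, and put $x=p/p_1$. The equation of state gives $x=e^{3\Gamma\tau}\Pi(z)$, where
\begin{equation}
\Pi(z)=\Big(1-\frac{k(\Gamma-1)}3\Big)z^\Gamma+\frac k6\Big((\Gamma-3)z^{\Gamma-2}+(\Gamma+1)z^{\Gamma+2}\Big).
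\end{equation}
In our parameter range $d\Pi/dz>0$, $\Pi(1)=1$, and $\Pi<0$ for small $z$. So $\beta_r>0$, and $\Pi$ has a single zero $z_0\in(0,1)$.

It follows that $h=1+\epsilon g(x,\tau)$, where $g$ is independent of $p_1$ and smooth near $[0,1]\times\{0\}$. It satisfies
\begin{equation}\label{hom}
g(x,\tau)=e^{3(\Gamma-1)\tau}g(xe^{-3\Gamma\tau},0),\qquad g_\tau(x,0)=kz^{\Gamma-1}(z^{-2}-z^2).
\end{equation}
Thus $g_\tau(1,0)=0$, and
\begin{equation}
J=\int_0^1g_\tau(x,0)\,dx=k\int_{z_0}^1z^{\Gamma-1}(z^{-2}-z^2)\frac{d\Pi}{dz}\,dz>0 .
\end{equation}
By \eqref{hom}, $g_{\tau\tau}=3(\Gamma-1)g_\tau-3\Gamma xg_{x\tau}$. An integration by parts at $\tau=0$ then gives
\begin{equation}\label{parts}
\int_0^1xg_{x\tau}\,dx=-J,\qquad \int_0^1g_{\tau\tau}\,dx=3(2\Gamma-1)J .
\end{equation}

With $x$ as independent variable and $\Lambda=h(m+4\pi r^3p_1x)-\epsilon(r-2m)g_\tau$, the static equations read
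\begin{align}
\frac{dr}{dx}&=-\epsilon\,\frac{r(r-2m)g_x}{\Lambda},&
\frac{dm}{dx}&=-4\pi p_1\frac{r^3(r-2m)(h-\epsilon xg_x)}{\Lambda},\nonumber\\
\frac{d\tau}{dx}&=\frac{e^\lambda z-1}{r}\,\frac{dr}{dx},&
\frac{dN}{dx}&=-4\pi p_1\frac{r^4e^{-\lambda}}{\Lambda}.\label{scaled}
\end{align}
Regard $\epsilon$ and $p_1$ as independent parameters. The system is regular at $\epsilon=p_1=0$, where $\Lambda=m>0$. For small values its solutions therefore reach $x=0$ at a dense surface. The quantities $(r-r_1)/\epsilon$, $(m-m_1)/p_1$ and $(N-N_1)/p_1$ are smooth in $x$, the base data and both parameters.

Start at $x=1$ with $\tau=\tau_1$, and first set $p_1=0$. With $\ell=(r_1-2m_1)/m_1$ we have $\tau=\tau_1+O(\epsilon)$ and
\begin{equation}
r=r_1\big\{1+\epsilon\ell\,(g(1,\tau_1)-g(x,\tau_1))\big\}+O(\epsilon^2).
\end{equation}
Since $d\ln(r^3(r-2m))/d\ln r=4+2/\ell$, the mass equation gives
\begin{equation}
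\frac{\cM-m_1}{p_1}=4\pi r_1^3\ell\int_0^1\Big\{1+\epsilon\big((4\ell+2)(g(1,\tau_1)-g)-xg_x+\ell g_\tau\big)\Big\}dx+O(\epsilon^2).
\end{equation}
Differentiate with respect to $\tau_1$ at $\tau_1=0$. By \eqref{parts}, the result is $4\pi r_1^3\ell\epsilon J$ times
\begin{equation}
-(4\ell+2)+1+3(2\Gamma-1)\ell=(6\Gamma-7)\ell-1,
\end{equation}
up to $O(\epsilon^2)$. At $\epsilon=0$ the mass is independent of $\tau_1$ for every $p_1$. Restoring $p_1$ therefore adds only $O(\epsilon p_1)$ to this derivative. As $p_1=O(\epsilon^2)$ for $\Gamma\le2$, this proves \eqref{Mtau}.

The same smoothness gives
\begin{equation}
M'=m_1'+O(p_1)(|m_1'|+|r_1'|),\qquad R'=r_1'+O(\epsilon)(|m_1'|+|r_1'|).
\end{equation}
At the base, $\alpha(y)=0$ reads $HN_1'=m_1'+p_1V_1'$, so $N_1'=O(|M'|+p_1|r_1'|)$. Inserting these in \eqref{defect}, and using $\cM_\tau/n_1=O(\epsilon^2)$, we obtain \eqref{Dthin}.

Finally let $M'=0$, so that $N_1'=O(p_1|r_1'|)$. Along the adapted sequence the base data then vary by $\xi=r_1'-N_1'\,dr/dN=r_1'(1+O(\epsilon))$, while $\Delta m$, $\Delta x$ and $\Delta\tau$ are all $O(|r_1'|)$. By \eqref{scaled}, $r-r_1$ is $\epsilon$ times a smooth function of these data and of $(N-N_1)/p_1$. Hence $\xi=r_1'(1+O(\epsilon))$ throughout the crust.

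\end{document}
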